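# Exact measurement based unitary designs of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Measuring a fixed entangled state in fixed bases, without feed-forward, can apply a random unitary to an input. Such schemes are known to give approximate $t$-designs, and exact ones on a single qubit for $t\le3$. We show that they give exact $t$-designs on $n$ qubits for all $n$ and $t$, using an explicit resource state prepared by $\mathrm{poly}(n,t)$ gates. To our knowledge this is also the first polynomial-time sampler for exact $n$-qubit designs beyond $t=3$ in any model. If the resource must be a graph state, $O(n^3)$ qubits suffice for each fixed $t$. We also find exact one-qubit designs on linear clusters of length $O(t\log t)$, and approximate designs on graphs whose size is optimal in $n$ and $t$.

***Introduction –*** Random unitaries are a basic tool of quantum information, with uses from noise estimation [1] to models of black holes [2]. Haar random unitaries are exponentially expensive, so one uses $t$-designs, ensembles that reproduce the first $t$ Haar moments [3]. Approximate designs are by now well understood [4–6]. Exact designs, which remove a systematic error from protocols such as higher order benchmarking [7], have proved much harder. The Clifford group is an exact 3-design but not a 4-design [8], and the recursive constructions for larger $t$ use exponentially many gates [7,9]. Du, Cheng and Ma [10] recently obtained exact designs made of shallow circuits by reweighting an approximate design, as had been done for permutations [11]. Sampling from their weights takes exponential time, and they ask whether exact designs can also be easy to sample.

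In the measurement based (MB) model [12] the cost of sampling cannot be set aside, because the resource state has to do the sampling. Turner and Markham (TM) [13] showed that fixed measurements on graph states yield approximate $t$-designs, and that five measurements on a linear cluster yield an exact one-qubit 3-design. They left open the existence of exact MB designs of higher order or on more qubits. Later work gave approximate designs on regular graphs with $n$ rows and $\mathrm{poly}(t)(nt+\log(1/\epsilon))$ columns [14].

Here we construct exact MB designs for all $n$ and $t$ in two ways. The first is explicit and polynomial in both $n$ and $t$, but its resource is not a graph state. It gives a quantum sampler that runs in worst-case polynomial time, and a classical sampler that runs in expected polynomial time. The second uses only graph states, with $O(n^3)$ vertices at fixed $t$. Both rest on a random rotation whose moments can be rescaled exactly on a chosen eigenspace of the Casimir operator. We begin with two simpler results, which strengthen those of TM and introduce the notation.

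***Approximate MB designs of optimal size –*** Let $d=2^n$, and let $R(U)$ be the map $\rho\mapsto U^{\otimes t}\rho\,U^{\dagger\otimes t}$. This is a unitary representation of dimension $d^{2t}$. The *moment operator* of an ensemble is $M=\mathbb E\,R(U)$, and moment operators multiply when independent unitaries are composed. Averaging over the unitary, Clifford and Pauli groups gives orthogonal projectors $\Pi\le Q\le T$, respectively.

An ensemble is an exact $t$-design if $M=\Pi$. It is $\epsilon$-approximate if $(1+\epsilon)\Pi-M$ and $M-(1-\epsilon)\Pi$ are completely positive, which holds whenever $\|M-\Pi\|_\infty\le\epsilon d^{-2t}$ [4]. Both properties survive multiplication of the ensemble by fixed unitaries.

For a Pauli string $P\in\{I,X,Y,Z\}^{\otimes n}$ write $R(e^{-i\phi P/2})=e^{-i\phi J_P}$. The eigenvalues of $J_P$ are integers in $[-t,t]$. Conjugating by a Pauli sends $J_P$ to $\pm J_P$, and both signs occur when $P$ is not the identity. Hence $\cos(\phi J_P)$ commutes with $T$, and

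$$T e^{\pm i\phi J_P}T=\cos(\phi J_P)\,T. \tag{1}$$

We build graphs from *gadgets*. A gadget of cost $s$ adjoins $s$ ancillas in a stabilizer state to $n$ data qubits and applies a fixed Clifford unitary. It then measures each ancilla in a fixed basis in the $XY$, $YZ$ or $XZ$ plane. Every outcome is required to act on the data as a multiple of a unitary, so the outcome probabilities do not depend on the input. Gadgets compose, because measurements can be postponed.

A gadget with moment operator $M$ gives a pattern on a graph with $s+3n$ vertices. Apply its Clifford part to halves of $n$ Bell pairs, and call the other halves ports. The result is a graph state up to one-qubit Cliffords [15]. Join each input qubit to its port by $CZ$ and measure both in the $X$ basis. This teleports the input into the gadget, after a fixed Clifford and a uniformly random Pauli. The one-qubit Cliffords only change the ancillas' measurement bases and multiply the ensemble by fixed unitaries. Up to these unitaries, the pattern has moment operator $MT$.

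Two elementary gadgets will be used throughout. A *coin* is an ancilla $|+\rangle$ that is used only as a control and then measured in $Z$. With $2n$ coins controlling Paulis we obtain the twirl $T$. For a *rotation*, let an ancilla $|+\rangle$ control $P$, and measure it with the bras $\langle m|e^{-i\phi X/2}$, $m=0,1$. The data undergo

$$2^{-1/2}\,P^m e^{-i\phi P/2}. \tag{2}$$

Conjugate a rotation by a coin-controlled Pauli that anticommutes with $P$. This randomizes the sign of $\phi$, so on the range of $T$ we get $\cos(\phi J_P)$ at cost 2. A chain of $L$ such gadgets gives a pattern with

$$M-\Pi=\cos(\phi_LJ_{P_L})\cdots\cos(\phi_1J_{P_1})\,(T-\Pi).$$

We fix the axes and angles once and for all by a random choice, with $P_j$ uniform over non-identity strings and $\phi_j$ uniform in $[0,2\pi)$. Baer and Haah [6] prove that $\|\mathbb E\,e^{-i\phi J_P}-\Pi\|_\infty\le15/16$ for this distribution, for all $n$ and $t$. Since $\mathbb E\cos^2(\phi J_P)=(1+\mathbb E\,e^{-i\phi J_P})/2$, the Hilbert–Schmidt norm obeys

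$$\mathbb E\|M-\Pi\|_2^2\le d^{2t}(31/32)^L .$$

By Markov's inequality, at least half of the choices give an $\epsilon$-approximate design once $L\ge32\ln(2d^{6t}/\epsilon^2)$.

**Result 1.** *For all $n$, $t$ and $0<\epsilon<1$, fixed measurements on a graph with $O(nt+\log(1/\epsilon))$ vertices produce an $\epsilon$-approximate $t$-design.*

Conversely, the vectors $(U|0\rangle)^{\otimes t}$ of any such design span the symmetric subspace, whose dimension is at least $(d/t)^t$. At least $t(n-\log_2t)$ qubits must therefore be measured. Result 1 is thus optimal up to a constant when $t\le2^{n/2}$ and $\epsilon\ge2^{-nt}$. The same scaling was known for the number of random bits in a circuit construction [16]. Here it counts every qubit of the resource.

***Exact linear cluster designs of all orders –*** On a linear cluster, measuring at angle $\phi$ in the $XY$ plane applies $HZ^me^{-i\phi Z/2}$. Up to fixed Cliffords, $L$ measurements therefore give rotations of the form (2), about $X$ at odd positions and about $Z$ at even positions. The byproducts average to the projectors $(1+R(X))/2$ and $(1+R(Z))/2$. Each commutes with its own rotation, and their product is $T$. If $\phi_1=\phi_L=0$, Eq. (1) gives

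$$M=\cdots\cos(\phi_4J_Z)\cos(\phi_3J_X)\cos(\phi_2J_Z)\,T .$$

Let $t\ge2$ and $b=\lfloor\log_2t\rfloor$. Consider the block of $2b-1$ angles

$$\mathbf b=(\pi/4,\,0,\,\pi/8,\,0,\,\dots,\,0,\,\pi/2^{b+1}),$$

starting at an even position. On the range of $T$ the eigenvalues of $J_Z$ are even. A nonzero one is an odd multiple of $2^i$ for some $1\le i\le b$, so it is annihilated by $\cos(\pi J_Z/2^{i+1})$. The block therefore projects onto $J_Z=0$.

Now $R$ is a sum of spins $\ell\le t$, and in each spin the block retains only $|\ell,0\rangle$. For odd $\ell$ this vector is removed by $T$. For even $\ell$, the number $\langle\ell,0|\cos(\vartheta J_X)|\ell,0\rangle$ is the $\ell$-th Legendre polynomial evaluated at $\cos\vartheta$. Choose $\vartheta_\ell$ to make it vanish. Then the angles

$$(0,\ \mathbf b,\ \vartheta_2,\ \mathbf b,\ \vartheta_4,\ \mathbf b,\ \dots,\ \vartheta_{2\lfloor t/2\rfloor},\ \mathbf b,\ 0) \tag{3}$$

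annihilate every spin except $\ell=0$.

**Result 2.** *For every $t\ge2$, the $2\lfloor\log_2t\rfloor(\lfloor t/2\rfloor+1)+1$ measurements in Eq. (3) produce an exact one-qubit $t$-design.*

For $t=3$ this is the pattern of TM, with $\cos^2\vartheta_2=1/3$. Thirteen measurements give a 5-design, with $\cos^2\vartheta_4=(15\pm2\sqrt{30})/35$. The idea of removing representations one at a time at zeros of spherical functions comes from Ref. [9].

***Exact multi-qubit designs in polynomial time –*** On many qubits there are too many irreducible representations to remove one at a time. We group them by the eigenvalues of

$$C=\mathbb E_P\,J_P^2,$$

where from now on $P$ is uniform over all $4^n$ strings. As Haah, Liu and Tan observed [17], $C$ is proportional to the quadratic Casimir operator. It commutes with every $R(U)$, and its kernel is the range of $\Pi$. Its other eigenvalues lie in an explicit set $\Lambda_t$ of at most $t^3$ rationals, each at least $1/2$ (see the appendix). It is enough to find, for each $\lambda\in\Lambda_t$, an ensemble whose moment operator vanishes on the eigenspace $C=\lambda$. The composition of these ensembles is an exact design.

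Let $\kappa_0=1-1/(16t^3)$, and let $q$ be the power of two with $2t<q\le4t$. For $\lambda\ge1/2$ and $\kappa\in[\kappa_0,1]$, the appendix constructs $q$ angles satisfying

$$\frac1q\sum_{a=1}^q e^{-ij\phi_a}=(1-\kappa)\Big(1-\frac{j^2}{\lambda}\Big)\qquad(0<|j|\le t). \tag{4}$$

Let $\mu_{\lambda,\kappa}$ be the ensemble of rotations $e^{-i\phi_aP/2}$ with $a$ and $P$ uniform. Its moment operator is

$$M_{\lambda,\kappa}=\kappa A+(1-\kappa)(1-C/\lambda), \tag{5}$$

where $A$ is the average over $P$ of the projector onto $\ker J_P$. On the eigenspace $C=\lambda$ this equals $\kappa A$. Changing the angles thus rescales the moment operator there by a known factor.

Two proportional operators can be cancelled against each other if one of them is given a negative weight. We supply a small negative weight by rejection sampling, using two ingredients.

The first is a design with signs, sampled in the usual quasiprobability manner [18]. Apply Eq. (5) at order $2t$, with $\kappa'=1-1/(128t^3)$. For each $\lambda'\in\Lambda_{2t}$, draw from $\mu_{\lambda',\kappa'}$ with probability $1/(1+\kappa')$ and record the sign $+$. Otherwise draw from $\mu_{\lambda',1}$ and record the sign $-$. The signed moment operator of this draw is $\frac{1-\kappa'}{1+\kappa'}(1-C/\lambda')$, and the product of the factors $1-C/\lambda'$ is the Haar projector at order $2t$. So if $V$ is the product of the rotations and $\sigma$ is the product of the signs, then

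$$\mathbb E\,[\sigma f(V)]=\eta\int f(U)\,dU,\qquad \eta=\Big(\frac{1-\kappa'}{1+\kappa'}\Big)^{|\Lambda_{2t}|}\ge(256t^3)^{-8t^3}, \tag{6}$$

for every polynomial $f$ that is homogeneous of the same degree, at most $2t$, in $U$ and in $\bar U$.

The second ingredient is the kernel $K(g)=\sum_\nu\chi_\nu(1)\chi_\nu(g)$, summed over the distinct irreducible characters of $R$. Schur orthogonality gives

$$\int K(U'U^{-1})R(U)\,dU=R(U'),\qquad\int K(U)\,dU=1. \tag{7}$$

We will not need to evaluate $K$. The appendix gives a quantum circuit that takes a list of Pauli rotations with product $g$ and returns a sign with mean exactly $K(g)/\Gamma$. Its size is polynomial in $n$, $t$ and the length of the list. The known rational number $\Gamma\le2^{n\,\mathrm{poly}(t)}$ *does not depend on that length*.

Now fix $\lambda$, and choose $N=n\,\mathrm{poly}(t)$ large enough that

$$\zeta:=\frac{2\kappa_0^N}{1-\kappa_0^N}\qquad\text{satisfies}\qquad\theta:=\frac{\Gamma\zeta}{\eta}\le1 .$$

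The ensemble for $\lambda$ is sampled as follows.

1. Draw $(V,\sigma)$ and a product $W$ of $N$ independent rotations from $\mu_{\lambda,\kappa_0}$. Set $U=VW$.
2. Independently draw a copy $V'$ of $V$ and a product $W'$ of $N$ rotations from $\mu_{\lambda,1}$. Set $U'=V'W'$.
3. With probability $\theta$, let $\xi$ be a sign with mean $K(U'U^{-1})/\Gamma$. Otherwise let $\xi$ be a fair sign.
4. If $\sigma\xi=-1$, output $U$. Otherwise output a fresh independent copy of $U$.

To find the moment operator, condition on $W$ and $U'$. The entries of $K(U'U^{-1})R(U)$ have degree $2t$ in $V$ and in $\bar V$. Equations (6) and (7), with the invariance of the Haar measure, give

$$\mathbb E[\sigma\xi R(U)]=\zeta\,\mathbb ER(U'),\qquad \mathbb E[\sigma\xi]=\zeta .$$

The indicator of keeping $U$ is $(1-\sigma\xi)/2$, so the output has moment operator

$$\tfrac12\big[\mathbb ER(U)-\zeta\,\mathbb ER(U')\big]+\tfrac12(1+\zeta)\,\mathbb ER(U)=\Big(1+\frac\zeta2\Big)\mathbb ER(U)-\frac\zeta2\,\mathbb ER(U'). \tag{8}$$

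On the eigenspace $C=\lambda$, Eq. (5) gives $\mathbb ER(U)=\kappa_0^N\,\mathbb ER(U')$. By the choice of $\zeta$, Eq. (8) vanishes there. Composing over $\lambda\in\Lambda_t$ gives an exact design.

No step is repeated until success, so the whole sampler is one circuit of polynomial size. Run it coherently, and let its output control the application of the chosen rotations to halves of $n$ Bell pairs. This is the resource state. Measuring all the sampler's qubits in $Z$ and teleporting the input as before gives the moment operator $\Pi T=\Pi$.

Only step 3 is quantum. Classically, $K(g)/\Gamma$ can be computed to $p$ bits in time $2^{n\,\mathrm{poly}(t)}\mathrm{poly}(N,p)$. Comparison with a uniform number revealed bit by bit then produces the sign in expected time $2^{n\,\mathrm{poly}(t)}\mathrm{poly}(N)$. This is needed only with probability $\theta$, which decays like $\kappa_0^N$. A larger $N=n\,\mathrm{poly}(t)$ therefore makes the total expected time polynomial.

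**Result 3.** *For all $n$ and $t$ there is an explicit exact $t$-design on $n$ qubits whose elements are products of $n\,\mathrm{poly}(t)$ Pauli rotations. It is produced by fixed $X$ and $Z$ measurements on a state prepared by $\mathrm{poly}(n,t)$ CNOT and one-qubit gates. It can also be sampled classically, without error, in expected time $\mathrm{poly}(n,t)$.*

The preparation circuit can be written down in polynomial time. Its gates have algebraic entries, computable to $p$ bits in time $\mathrm{poly}(n,t,p)$.

***Exact multi-qubit graph state designs –*** Graph states without feed-forward present two further obstacles. The byproducts in Eq. (2) prevent us from running a chosen circuit, such as the one in step 3. Also, our coins are fair, whereas even the Clifford twirl involves probabilities such as $1/(4^n-1)$.

To absorb the byproducts we place a Pauli twirl after every gadget. We say that a gadget with moment operator $M$ *realizes* $TMT$. The appendix verifies the following rules.

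- (a) A fixed Clifford costs nothing. A diagonal unitary on $j$ qubits is realized at cost less than $2^j$.
- (b) If $M_1$ and $M_2$ are realized at costs $s_1$ and $s_2$, then each of $M_1M_2$ and $(M_1+M_2)/2$ is realized at cost $s_1+s_2+O(n)$.
- (c) $M_{\lambda,\kappa}T$ is realized at cost $O(nt)$.

Fix $\lambda\in\Lambda_t$, and restrict all operators to the part of the range of $T$ where $C=\lambda$. We must realize zero on this space. By Eq. (5) we can realize

$$wA^N\quad\text{for any }w\in[\kappa_0^N,1],\quad\text{at cost }O(Nnt). \tag{9}$$

Inserting this into the branches of a fair mixture gives them any real relative weights we like, at the price of a common factor $A^N$. That factor is harmless because $A$ commutes with Cliffords.

We first use this to obtain the Clifford twirl. On the range of $T$ the Clifford group acts through $\mathrm{Sp}(2n,\mathbb F_2)$. The Bruhat decomposition [19] partitions this group into double cosets $B\omega B$ of size $2^{\mathrm{length}(\omega)}|B|$, where $B$ is a subgroup of order $2^{n^2}$. Each $\omega$ is uniquely a product $\omega_{n,i_n}\cdots\omega_{1,i_1}$ with $0\le i_j<2j$, and has length $\sum_ji_j$. Writing $Q_B$ for the average over $B$,

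$$Q=Q_B\prod_{j=n}^{1}\Big[\frac1{4^j-1}\sum_{i=0}^{2j-1}2^iR(\omega_{j,i})\Big]Q_B .$$

The 2-group $B$ has a chain of subgroups, each of index two in the next. So $Q_B$ is a product of $n^2$ factors $(1+R(g))/2$ and costs $O(n^3)$.

For the $j$-th bracket take $N=16t^3$, so that Eq. (9) allows $w=1/2$. Start from $\frac12A^NR(\omega_{j,0})$, and mix fairly with $A^NR(\omega_{j,i})$ for $i=1,\dots,2j-1$ in turn. The outcome is $4^{-j}A^N\sum_i2^iR(\omega_{j,i})$. Altogether we realize

$$\text{a positive multiple of }A^{Nn}Q,\quad\text{at cost }O(t^4n^3). \tag{10}$$

It remains to annihilate the range of $Q-\Pi$, whose dimension is bounded independently of $n$. (Gross, Nezami and Walter [20] used this boundedness to obtain exact *state* designs from a few weighted Clifford orbits.) Call

$$T\,R(VDV')\,T$$

a *layer* when $V,V'$ are Cliffords and $D$ is a diagonal matrix of signs on the first $k$ qubits. Call a product of layers a *word*. The appendix proves the following for a suitable $k=O(t^2)$ and all $n\ge k$. There are at most $2^{O(t^2)}$ words $M_i$, each of length at most $2^{O(t^2)}n^2$, and weights summing to one, such that

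$$\sum_iw_i\,QM_iQ=\Pi,\qquad w_i\ge\exp(-2^{O(t^2)}n^2). \tag{11}$$

Make the number of words a power of two by repeating one word and splitting its weight equally. Choose $N'=2^{O(t^2)}n^2$ with $\kappa_0^{N'}\le\min_iw_i$. A layer costs $O(n+2^k)$, so each $M_i\,w_iA^{N'}$ costs $2^{O(t^2)}n^3$. Mix these fairly, and put the mixture between two copies of (10). The result is proportional to

$$A^{Nn}\Big(\sum_iw_iQM_iQ\Big)A^{N'+Nn},$$

which vanishes on our eigenspace by Eq. (11). Composing over $\lambda\in\Lambda_t$ realizes $\Pi$. For $n<k$, the appendix gives a direct construction of cost $2^{O(nt)}$.

**Result 4.** *For all $n$ and $t$, fixed measurements on a graph with at most $2^{O(t^3)}n^3$ vertices produce an exact $t$-design on $n$ qubits. For $n\ge k$, where $k=O(t^2)$, the bound improves to $2^{O(t^2)}n^3$.*

The size is thus polynomial in $n$ for all $t=O(\sqrt{\log n})$. The outcomes that determine the unitary are independent fair bits. These designs are therefore unweighted and, given the pattern, can be sampled classically in worst-case time polynomial in its size.

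***Conclusion –*** Fixed measurements on fixed states can reproduce the Haar moments exactly, at every order and on any number of qubits. This answers the existence questions of TM for linear clusters and for general graphs. It also shows that exact designs with polynomial-size circuits can be sampled efficiently, although our circuits are much deeper than those of Ref. [10].

Several questions remain. The words in Eq. (11) come from a convexity argument, and we have no efficient way to find them. Our multi-qubit graphs are not lattices. We also do not know whether graph states, or classical samplers with a worst-case time bound, can achieve the polynomial dependence on $t$ of Result 3.

## APPENDIX

***Spectrum of the Casimir operator –*** Since $\sum_PP\otimes P=d\sum_{a,b}|a\rangle\langle b|\otimes|b\rangle\langle a|$, the operator $4dC$ is the standard quadratic Casimir of $\mathrm U(d)$. On the representation of highest weight $\nu$ it equals

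$$\sum_i\nu_i(\nu_i+d+1-2i)=\sum_i\nu_i^2+\sum_{i<i'}(\nu_i-\nu_{i'}).$$

The highest weights in $R$ are $\nu=(\alpha_1,\alpha_2,\dots,0,\dots,-\beta_2,-\beta_1)$, where $\alpha$ and $\beta$ are partitions of the same $j\le t$ with at most $d$ rows in total [21]. If $j>0$, the right side is at least $2+(d-1)(\nu_1-\nu_d)\ge2d$, so $C\ge1/2$.

The left side equals $2jd+2c$, where $c$ is the sum of the contents (column minus row) of the boxes of $\alpha$ and $\beta$. Thus $|c|\le j(j-1)$, and we may take

$$\Lambda_t=\Big\{\frac j2+\frac c{2d}\ :\ 1\le j\le t,\ c\in\mathbb Z,\ |c|\le j(j-1)\Big\}\cap\big[\tfrac12,\infty\big).$$

This set has at most $(2t^3+t)/3\le t^3$ elements.

***The rotation angles –*** Put $p_j=q(1-\kappa)(1-j^2/\lambda)$ for $1\le j\le t$. Then $|p_j|\le j^2/(2t^2)$, so $\sum_j|p_j|/j\le1/2$. Define real numbers $c_1,\dots,c_t$ by

$$\exp\Big(-\sum_{j=1}^tp_jz^j/j\Big)=1+\sum_{j=1}^tc_jz^j+O(z^{t+1}).$$

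They satisfy $\sum_j|c_j|\le e^{1/2}-1<1$. Let

$$f(z)=z^q+1+\sum_{j=1}^tc_j(z^{q-j}+z^j).$$

The real function $\frac12e^{-iq\phi/2}f(e^{i\phi})=\cos(q\phi/2)+\sum_jc_j\cos((q/2-j)\phi)$ has sign $(-1)^a$ at $\phi=2\pi a/q$. Hence $f$ has $q$ roots $e^{i\phi_a}$ on the unit circle, one in each of these intervals, and they can be found by bisection.

Since $f$ is palindromic, $f(z)=\prod_a(1-e^{i\phi_a}z)$. Since $q>2t$, it agrees with the exponential above up to order $z^t$. Taking logarithms gives $\sum_ae^{ij\phi_a}=p_j$ for $1\le j\le t$. The $p_j$ are real, so Eq. (4) follows.

***Estimating the kernel –*** Let

$$h_i(g)=\frac1{i!}\sum_{\pi\in S_i}\mathrm{Tr}(\pi g^{\otimes i})$$

be the character of the $i$-th symmetric power, with $h_0=1$ and $h_i=0$ for $i<0$. Suppose that $\alpha$ has $u$ rows and $\beta$ has $v$ rows, with $u+v\le d$. The Jacobi–Trudi formula for mixed tensors [22] states that $\chi_\nu$ is the determinant of size $u+v$ whose $(i,j)$ entry is

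$$\bar h_{\beta_{v+1-i}+i-j}\quad(i\le v),\qquad h_{\alpha_{i-v}-i+j}\quad(i>v).$$

Its size is at most $2t$ and every index is at most $t$. Substituting $h_i(1)=\binom{d+i-1}{i}$ computes $\chi_\nu(1)\le d^{2t}$ in polynomial time.

Expanding the determinants and the sums over permutations gives

$$K(g)=\sum_{y\in\{0,1\}^p}a_y\,\mathrm{tr}\,O_y(g),\qquad p=\mathrm{poly}(t).$$

Here $\mathrm{tr}$ is the normalized trace. The unitary $O_y(g)$ is a permutation of registers times a tensor product of at most $2t^2$ copies of $g$ and $\bar g$. The string $y$ encodes $\alpha$, $\beta$, a term of the determinant and the permutations, and $a_y=0$ for invalid strings. The numbers $a'_y=(t!)^{2t}a_y$ are integers computable in polynomial time, and $|a'_y|\le2^{p'}$ for some $p'=n\,\mathrm{poly}(t)$.

Draw $y$ and an integer $0\le x<2^{p'}$ uniformly. If $x\ge|a'_y|$, return a fair sign. Otherwise run the Hadamard test of $O_y(g)$ on a maximally mixed state [23], and multiply its outcome by the sign of $a_y$. The test has mean $\mathrm{Re}\,\mathrm{tr}\,O_y(g)$. It has polynomial size because both $g$ and $\bar g$ are given as products of Pauli rotations.

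The set of characters is closed under conjugation, so $K$ is real. The returned sign therefore has mean $K(g)/\Gamma$, with $\Gamma=2^{p+p'}/(t!)^{2t}$.

***Coin-controlled gadgets –*** Up to a phase, a diagonal unitary on $j$ qubits is a product of $2^j-1$ rotations about $Z$-strings. These commute with their byproducts. Equation (2) therefore implements the unitary up to a $Z$-string, which proves rule (a).

In particular, diagonal three-qubit gates involving coins have constant cost, and a $Z$ byproduct on a coin is only a phase. This lets one coin control many gates, a role played in TM by $X$-fusion.

For a product in rule (b), insert a twirl. For a mixture, adjoin a dummy register $|0\rangle^{\otimes n}$ and swap it with the data, controlled by one coin. Apply the first gadget to the first register and the second gadget to the second. Repeat the controlled swap and measure the dummy in $Z$.

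A controlled swap consists of Hadamards and $3n$ $CCZ$ gates. For either value of the coin these gates are Clifford, so their byproducts collect into Paulis, which the surrounding twirls absorb. The data pass through each gadget with probability $1/2$. For fixed earlier outcomes the dummy is unentangled with the data, so measuring it does not affect the unitary. This proves rule (b). Apart from the outcomes on dummies, all outcomes are independent fair bits.

For rule (c), let $2n$ coins select $P=\bigotimes_j i^{x_jz_j}X^{x_j}Z^{z_j}$. The controlled-$P$ in the rotation gadget then takes Hadamards on the data and three diagonal three-qubit gates per site. Two are $CCZ$ gates, and the third puts the phase $i^{x_jz_j}$ on the state $|1\rangle$ of the ancilla.

For fixed coins these gates are Clifford and commute with $Z$ on the ancilla. Their byproducts thus collect into a Pauli on the data and possibly a $Z$ on the ancilla. The latter reverses $\phi$, which has no effect by Eq. (1). We have realized $\mathbb E_P\,Te^{-i\phi J_P}T$ at cost $O(n)$. A fair mixture over the $q$ angles proves rule (c).

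***Words that average to the Haar projector –*** We now prove Eq. (11). The idea is that the mean of a long random word approaches $\Pi$ much faster than a typical word does, which forces $\Pi$ into the convex hull.

We use the following theorem of Ref. [20]. Let $\Sigma$ be the set of $t$-dimensional subspaces $S\subset\mathbb F_2^t\oplus\mathbb F_2^t$ that contain the all-ones vector and whose elements $(x,y)$ have Hamming weights $|x|\equiv|y|\bmod4$. For $n\ge t-1$, the unit vectors

$$v_S=d^{-t/2}\Big(\sum_{(x,y)\in S}|x\rangle\langle y|\Big)^{\otimes n},\qquad S\in\Sigma,$$

form a basis of the range of $Q$. Their number is $r=\prod_{j=0}^{t-2}(2^j+1)\le2^{t^2/2}$. They include the normalized permutations of the $t$ copies, which span the range of $\Pi$. Set

$$k=2\big\lceil\log_2\big(4\cdot9^t\,r\,(2t-1)!!\big)\big\rceil,\qquad\delta_1=2r(2t-1)!!\,2^{-k},\qquad\delta_2=9^{-t}2^{-k/2}.$$

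Then $2t<k=O(t^2)$ and $\delta_2\ge2\delta_1$. Let $n\ge k$ and $Q'=Q-\Pi$. We may assume $Q'\ne0$, since otherwise the empty word satisfies Eq. (11).

A *random layer* has $V$, $V'$ and $D$ independent and uniform. Its distribution is invariant under taking adjoints. Its mean is $QEQ$, where $E=\mathbb E\,R(D)$ is a projector.

*The mean layer.* We claim that

$$\|QEQ-\Pi\|_\infty\le\delta_1. \tag{12}$$

The projector $E$ retains a computational basis operator exactly when the $k$-bit prefixes of its $2t$ labels can be matched into equal pairs. Each of the $(2t-1)!!$ matchings defines a $t$-dimensional subspace of $\mathbb F_2^{2t}$, consisting of the vectors constant on pairs. So $\|Ev_S\|^2$ is the probability that $k$ independent uniform elements of $S$ all lie in one such subspace.

By the condition modulo 4, a matching subspace belongs to $\Sigma$ only if it describes a permutation. Every other $S\in\Sigma$ has at most half of its elements in any given matching subspace. For these $S$ we obtain $\|Ev_S\|^2\le(2t-1)!!\,2^{-k}$.

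As in Ref. [24], we use that the basis is nearly orthogonal. Distinct $v_S$ have overlap at most $2^{-n}\le1/(2r)$. A unit vector $v=\sum a_Sv_S$ in the range of $Q'$ therefore has $\sum|a_S|^2\le2$. Let $v'$ be the part of this sum over non-permutations. Then $v=(1-\Pi)v'$, and $E$ commutes with $\Pi$. By Cauchy–Schwarz, $\|Ev\|^2\le\|Ev'\|^2\le\delta_1$. Since $QEQ-\Pi=Q'EQ'$, this proves Eq. (12).

*A typical layer.* From here on we write superoperators in the basis of $t$-fold products of Pauli strings, in which every $R(U)$ is real. We use the Hilbert–Schmidt inner product $(\cdot,\cdot)$ and norm on these real matrices. We claim that if $TW=W$, then a random word $M$ of length $L$ satisfies

$$\mathbb E\|MW\|\ge\delta_2^L\|W\|. \tag{13}$$

Cliffords preserve norms and commute with $T$. By induction it is enough to show that $\mathbb E\|TR(D)W\|\ge\delta_2\|W\|$. Since $R(P)W=W$,

$$\|TR(D)W\|^2=\mathbb E_P\,(W,R(DPDP)W).$$

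For fixed $P$, the map $D\mapsto DPDP$ is a homomorphism of the group of diagonal sign matrices. Hence $\mathbb E_DR(DPDP)$ is an orthogonal projector. It is the identity when $P$ is diagonal on the first $k$ qubits, which has probability $2^{-k}$. Thus $\mathbb E\|TR(D)W\|^2\ge2^{-k}\|W\|^2$.

The entries of $TR(D)W$ are polynomials of degree at most $2t$ in independent signs. Bonami's lemma [25] gives $\mathbb Ef^4\le9^{2t}(\mathbb Ef^2)^2$ for any such polynomial $f$. By Cauchy–Schwarz, the same inequality holds for $f=\|TR(D)W\|$. Hölder's inequality then gives

$$\mathbb Ef\ge\frac{(\mathbb Ef^2)^{3/2}}{(\mathbb Ef^4)^{1/2}}\ge9^{-t}(\mathbb Ef^2)^{1/2}\ge\delta_2\|W\|,$$

which proves Eq. (13).

*Short words span.* Let the Clifford group act by left multiplication on the matrices $W$ with $W=WQ'$. This representation consists of at most $r$ copies of $R$. By the quoted theorem at order $2t$, its commutant has dimension at most $\ell_0:=r^22^{2t^2}$. It therefore has at most $\ell_0$ irreducible summands, and an operator commuting with it has at most $\ell_0$ distinct eigenvalues.

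Let $\mathcal S_\ell$ be the span of the matrices $MQ'$ over words of length at most $\ell$. These subspaces are Clifford invariant and increasing. Once two consecutive ones agree, the sequence is constant. So $\mathcal S:=\mathcal S_{\ell_0}$ is invariant under every layer. Each $W\in\mathcal S$ satisfies $TW=W$ and $\Pi W=0$.

Let $M'$ be a random word whose length is uniform in $\{0,\dots,\ell_0\}$. Define a symmetric operator $F$ on matrices by

$$(W,FW)=\mathbb E\,(W,M'Q')^2 .$$

It has range $\mathcal S$ and norm at most $r$. It commutes with the Clifford action, so it has at most $\ell_0$ distinct nonzero eigenvalues.

We bound these from below using rationality. Call a number *moderate* if it is at most $\exp(2^{O(t^2)}n^2)$.

- Cliffords act as signed permutations, so layers have entries in $2^{-kt}\mathbb Z$.
- The probabilities of layers have the common denominator $2^{2^k}|\mathrm{Sp}(2n,\mathbb F_2)|^2$.
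- $Q$ has denominator $|\mathrm{Sp}(2n,\mathbb F_2)|\le2^{2n^2+n}$.
- $\Pi=\prod_{\lambda\in\Lambda_t}(1-C/\lambda)$ has a moderate denominator, because $4^nC$ and $2d\lambda$ are integral.

Hence $\Delta F$ is an integer matrix for some moderate integer $\Delta$. Its distinct nonzero eigenvalues are the roots of a monic integer polynomial, so their product is at least 1. Each is at most $\Delta r$. It follows that

$$\mathbb E\,(W,M'Q')^2\ge\gamma\|W\|^2\quad\text{for all }W\in\mathcal S,\qquad\gamma=(\Delta r)^{-\ell_0}, \tag{14}$$

and $1/\gamma$ is moderate.

*Separation.* Let $L=\lfloor\log_2(r/\gamma)\rfloor+1$, which is at most $2^{O(t^2)}n^2$. Suppose that zero is not in the convex hull of the matrices $MQ'$, taken over words of length at most $L+\ell_0$. Then some $W\in\mathcal S$ of norm 1 has positive inner product with all of them. Take a random word $M$ of length $L$, independent of $M'$, and set

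$$f=(W,MM'Q')=(M^\dagger W,M'Q')>0 .$$

Since $\Pi M'Q'=0$ and $\|M'Q'\|\le\sqrt r$, Eq. (12) gives $\mathbb Ef\le\sqrt r\,\delta_1^L$.

On the other hand, $M^\dagger W\in\mathcal S$ and $0<f\le\sqrt r\,\|M^\dagger W\|$. Equation (14) then gives $\mathbb E_{M'}f\ge\gamma\|M^\dagger W\|/\sqrt r$. By Eq. (13), $\mathbb Ef\ge\gamma\delta_2^L/\sqrt r$.

The two bounds force $2^L\le r/\gamma$, contrary to the choice of $L$. So zero lies in the convex hull.

*The weights.* Multiplying on the left by $Q$ shows that zero is in the convex hull of the matrices $QMQ-\Pi=Q'MQ'$. These lie in a space of dimension at most $r^2$. By Carathéodory's theorem, zero is a convex combination, with positive weights, of at most $r^2+1$ affinely independent ones.

The entries of these matrices are bounded by 1 and have a common moderate denominator $\Delta'$. By Cramer's rule, each weight is a ratio of nonzero integer determinants of size at most $r^2+1$, with entries bounded by $\Delta'$. Hence $w_i\ge((r^2+1)\Delta')^{-(r^2+1)}$, which completes the proof of Eq. (11).

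***Small registers –*** For $n<k$ we use a subgroup recursion in the spirit of Refs. [7,9]. Let $\mathcal U_j$ be the group of unitaries commuting with $Z_{j+1},\dots,Z_n$, and let $\Pi_j$ be the Haar average of $R$ over it. Paulis normalize $\mathcal U_j$, so $T$ commutes with $\Pi_j$.

Kane [26] proves the following for a path-connected homogeneous space and an invariant space of continuous mean-zero real functions of finite dimension $u>1$. For every integer larger than $u(u-1)$, there is a list of that many points on which each of the functions averages to zero. Applied to the entries of $R$, this gives $d^{8t}$ elements $g\in\mathcal U_j$ whose equal-weight average of $R(g)$ is $\Pi_j$. Their number is a power of two.

The group $\mathcal U_0$ is diagonal, so rules (a) and (b) realize $\Pi_0T$ at cost $O(d^{8t+1})$. For $j\ge1$, the cosine–sine decomposition writes each listed element as

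$$g=g_1\,e^{iY_j\otimes\Theta_g}\,g_2,$$

where $g_1,g_2\in\mathcal U_{j-1}$ and $\Theta_g$ is real and diagonal on the other qubits. Therefore

$$\Pi_j=\Pi_{j-1}\,\mathbb E_gR(e^{iY_j\otimes\Theta_g})\,\Pi_{j-1}.$$

The middle unitaries are diagonal up to Clifford conjugation, so their fair mixture also costs $O(d^{8t+1})$. The cost $s_j$ of realizing $\Pi_jT$ thus satisfies $s_j\le2s_{j-1}+O(d^{8t+1})$. Hence $\Pi_nT=\Pi$ is realized at cost $2^{O(nt)}$.
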